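# Exact dynamical exponent and a cutoff-independent speed limit for an easy-plane spin-1 condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the thermal easy-plane phase of a two-dimensional spin-1 gas has dynamical exponent $z=1$ under conservative Gross–Pitaevskii evolution. Spin supercurrents persist on scales above a length $L(t)$ and average out below it. This length is bounded on both sides by multiples of $t$, with no logarithm. The two hypotheses are a nonzero spin stiffness and a finite longitudinal susceptibility. We verify them at low temperature, the second for almost every small longitudinal field. The upper bound on $L(t)$ comes from a speed limit that holds in every phase, with constants independent of system size, temperature and ultraviolet cutoff.

---

Atomic gases are isolated well enough that their ordering is governed by Hamiltonian evolution. The late stages of ordering are described by a length $L(t)\sim t^{1/z}$, which separates the scales that have relaxed from those that have not [1]. For conservative dynamics the exponent $z$ is usually fitted to data and then compared with a stochastic model that has the same conservation laws [2–4]. A derivation from the microscopic equations is harder, because it must control an infinite non-integrable system for arbitrarily long times.

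The ferromagnetic spin-1 condensate is a central example. Williamson and Blakie [5] simulated its quench from the polar state. They found $1/z=0.68$ in the easy-axis phase and $z=1.04$ in the easy-plane phase, and associated the latter with the value $z=1$ of model E. That fit assumed a logarithmic correction, and a pure $t^{0.79}$ law described the data as well. Easy-axis coarsening has since been observed [6], and its universality is still debated [7]. For the easy-plane phase, simulations have shown that spin waves outlive the vortices [8] and have located the region of nonzero spin stiffness [9]. The analytic basis for $z=1$ is hydrodynamic theory [10], which assumes that the slow variables are known.

Here we derive $z=1$ for this phase from the Gross–Pitaevskii equations, with no added noise, ergodic hypothesis or perturbation expansion. The closest rigorous results we know are one-sided. They confine disturbances in thermal anharmonic lattices to distances $t\ln^\alpha t$ [11]. Such lattice light cones also widen without limit as the grid is refined. Hydrodynamic projection theorems [12] assume linear clustering and do not identify the supercurrent as a slow variable. Our results concern the thermal state, including all its vortices, and textures imprinted on it by a field pulse. We do not prove that the polar quench reaches this regime, and we do not determine the rate of vortex annihilation.

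We use the classical-field description on a periodic $N\times N$ grid, with $N$ even. We set $\hbar$, $k_B$, the atomic mass and the grid spacing to one. The energy is

$$
H=\tfrac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_xW(\psi_x),\qquad
W=\frac{g_n}{2}n^2+\frac{g_s}{2}|\mathbf F|^2+q\,\psi^\dagger f_z^2\psi-\mu n-pF_z . \tag{1}
$$

Here $\psi=(\psi_1,\psi_0,\psi_{-1})^T$, $n=\psi^\dagger\psi$ and $\mathbf F=\psi^\dagger\mathbf f\psi$, where $\mathbf f$ are the spin-1 matrices. The field obeys $i\dot\psi=\partial H/\partial\bar\psi$. The chemical potential $\mu$ and the longitudinal field $p$ fix the mean density and magnetisation, and affect the motion only through uniform rotations.

We assume $g_s<0$ and $g_n>2|g_s|$. This covers $^{87}$Rb and the ratio $g_n/|g_s|=3$ used in Ref. [5]. Define

$$
b=\frac{3g_n}{g_n-2|g_s|},\qquad v=\sqrt{|\mu|+|q|+|p|}>0 .
$$

The velocity $v$ is of the order of the sound speed. In physical units it does not involve the grid spacing.

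Brackets denote the Gibbs average at temperature $T=1/\beta$, and we write $(f,g)=\langle\bar fg\rangle$ and $\|f\|^2=(f,f)$. Equipartition gives $(g_n-|g_s|)\bar n^2\le v^2\bar n+3T$ for the mean density $\bar n$, so $\bar n$ is bounded uniformly in $N$. Wavevectors lie in $(2\pi/N)\mathbb Z^2$. Unless stated otherwise, $C$ denotes constants that depend only on $b$.

Our first result limits how fast an order parameter can change. Let $\phi$ be any polynomial in $\psi$ and $\bar\psi$, such as $F_x+iF_y$. Put $\phi_k=N^{-1}\sum_xe^{-ik\cdot x}\phi(\psi_x)$, with structure factor $S(k)=\|\phi_k\|^2$.

**Theorem 1.** For all $k$ and all $t\ge v^{-2}$,

$$
\big\langle|\phi_k(t)-\phi_k(0)|^2\big\rangle\le 2(2+\sqrt b)^2\ \operatorname*{avg}_{|\delta|\le 1/vt}S(k+\delta). \tag{2}
$$

For quasi-long-range order, $S(k)\asymp|k|^{\eta-2}$ with $0<\eta<2$. When $|k|vt\le1$, the relative change of the mode is then at most of order $(|k|vt)^{2-\eta}$. The order parameter is therefore frozen on scales much larger than $vt$.

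The proof compares the Hamiltonian flow with an auxiliary relaxational dynamics. That relaxation can be accelerated at most quadratically is known for kinetic "lifts" of diffusions [13]. The Gross–Pitaevskii flow has no separate momentum variable, so it needs a different argument.

Regard $\psi$ as a point of $\mathbb R^{6N^2}$, with gradient $\nabla$, and let $\mathcal J$ be multiplication of the field by $-i$. The adjoint of $\nabla$ acts on vector fields by $\nabla^*w=\beta w\cdot\nabla H-\operatorname{div}w$. The Hamiltonian and Langevin generators are

$$
\mathcal Lf=\tfrac12\nabla f\cdot\mathcal J\nabla H=-\tfrac T2\nabla^*(\mathcal J\nabla f),\qquad \mathcal D=T\nabla^*\nabla\ge0 .
$$

The operators $e^{t\mathcal L}$ are unitary. Smooth compactly supported functions form a core for $\mathcal D$, so estimates proved for them extend to its domain. For a wavenumber $\Lambda>0$, define the slow part of $f$ and the weight of its fast part by

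$$
f_\Lambda=\frac{\Lambda^2}{\mathcal D+\Lambda^2}f,\qquad Q(f)=\Big(f,\frac{\mathcal D}{\mathcal D+\Lambda^2}f\Big)\le\|f\|^2 .
$$

**Lemma 1.** If $\Lambda\le v$, then $\|f-f_\Lambda\|^2\le Q(f)$ and $\|\mathcal Lf_\Lambda\|^2\le b\,v^2\Lambda^2Q(f)$.

*Proof.* It suffices to take $f$ real. Introduce the Helffer–Sjöstrand form [14]

$$
a(w)=T\langle|\nabla w|^2\rangle+\langle w\cdot H''w\rangle .
$$

Integration by parts gives $\|\nabla^*w\|^2=\langle\sum_{ij}\partial_iw_j\,\partial_jw_i\rangle+\beta\langle w\cdot H''w\rangle$. Hence $a(w)\ge T\|\nabla^*w\|^2\ge0$. The first inequality is an equality when $w$ is a gradient.

Put $P(\psi)=2\psi_1\psi_{-1}-\psi_0^2$. The quartic part of $W$ is $W_4=\frac12(g_n-|g_s|)n^2+\frac12|g_s||P|^2$. Along a unit direction, $(n^2)''$ lies in $[4n,12n]$ and $(|P|^2)''$ lies in $[-4n,12n]$. Therefore

$$
2(g_n-2|g_s|)\,n\le W_4''\le6g_nn .
$$

Replacing $w$ by $\mathcal Jw$ thus multiplies the contribution of $W_4$ to $a$ by at most $b$. The rest of $a$ is unchanged by this replacement and is at least $-2v^2\|w\|^2$. It follows that $a(\mathcal Jw)\le b\,a(w)+2bv^2\|w\|^2$. Taking $w=\nabla f$ gives

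$$
\|\mathcal Lf\|^2\le\tfrac T4a(\mathcal J\nabla f)\le\tfrac b4\|\mathcal Df\|^2+\tfrac b2v^2(f,\mathcal Df). \tag{3}
$$

The spectral theorem gives $\|f-f_\Lambda\|^2\le Q$, $\|\mathcal Df_\Lambda\|^2\le\Lambda^4Q$ and $(f_\Lambda,\mathcal Df_\Lambda)\le\Lambda^2Q$. Now apply (3) to $f_\Lambda$. ∎

We next show that $Q$ cannot vary rapidly with wavevector, using a version of the IMS localisation formula [15]. Extend $a$ to complex vector fields as a Hermitian form. Let $\|\cdot\|_*$ be the norm dual to $[a(w)+\Lambda^2\|w\|^2]^{1/2}$. We write $e^{i\delta\cdot x}w$ for the field whose component at site $x$ is multiplied by that phase.

**Lemma 2.** We have $Q(f)=T\|\nabla f\|_*^2$. For every vector field $y$,

$$
\|y\|_*^2\le\Big(1+\frac{|\delta|^2}{\Lambda^2}\Big)\,\frac12\sum_\pm\|e^{\pm i\delta\cdot x}y\|_*^2 . \tag{4}
$$

*Proof.* Put $u=(\mathcal D+\Lambda^2)^{-1}f$. The identity $\nabla\mathcal D=(\mathcal D+H'')\nabla$ shows that $a(\nabla u,w)+\Lambda^2(\nabla u,w)=(\nabla f,w)$ for all $w$. Thus $\|\nabla f\|_*^2=(\nabla f,\nabla u)=\beta Q(f)$.

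Only the hopping term of $H''$ is affected by the phases. Summing over the bonds $(x,x+\hat e_i)$,

$$
\frac12\sum_\pm a(e^{\pm i\delta\cdot x}w)-a(w)=\sum_{x,i}2(1-\cos\delta_i)\operatorname{Re}\langle\bar w_x\cdot w_{x+\hat e_i}\rangle\le|\delta|^2\|w\|^2 .
$$

Apply the Cauchy–Schwarz inequality to $(y,w)=\frac12\sum_\pm(e^{\pm i\delta\cdot x}y,e^{\pm i\delta\cdot x}w)$, and use $a\ge0$. ∎

To prove Theorem 1, take $\Lambda=1/vt$. Unitarity and Lemma 1 give

$$
\|e^{t\mathcal L}f-f\|\le2\|f-f_\Lambda\|+t\|\mathcal Lf_\Lambda\|\le(2+\sqrt b)\sqrt{Q(f)} .
$$

Since $e^{i\delta\cdot x}\nabla\phi_k=\nabla\phi_{k-\delta}$, Lemma 2 gives $Q(\phi_k)\le S(k+\delta)+S(k-\delta)$ for $|\delta|\le\Lambda$. Averaging over $\delta$ yields (2). ∎

To fix the exponent we must also show that relaxation does occur on the scale $t$. For this we follow the spin current

$$
j_i(x)=\sum_mm\operatorname{Im}\big[\bar\psi_m(x)\psi_m(x+\hat e_i)\big].
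$$

In the easy-plane phase it measures the gradient of the direction of the order parameter.

Let $J_{i,k}$ and $M_k$ be the Fourier modes of $j_i$ and $F_z$, normalised like $\phi_k$. Conservation of $F_z$ reads $\dot M_k=-\hat kJ_k^\parallel$, where

$$
\hat k^2=\sum_i|1-e^{-ik_i}|^2,\qquad J_k^\parallel=\hat k^{-1}\sum_i(1-e^{-ik_i})J_{i,k}.
$$

For $k\neq0$, the part of the current that survives averaging over a time $t$ is measured by

$$
D(k,t)=\beta\Big\|\frac1t\int_0^tJ_k^\parallel(s)\,ds\Big\|^2=\frac{\beta\,\|M_k(t)-M_k(0)\|^2}{\hat k^2t^2}. \tag{5}
$$

Put $K=\sum_{m=\pm1}\operatorname{Re}\langle\bar\psi_m(x)\psi_m(x+\hat e_1)\rangle\le\bar n$. We use the usual static definitions of the spin stiffness [16] and the longitudinal susceptibility:

$$
\rho(\kappa)=\max_{|k|\le\kappa}\big[K-\beta\|J_{1,k}\|^2\big],\qquad
\rho_s=\lim_{\kappa\to0}\liminf_{N\to\infty}\rho(\kappa),\qquad
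\chi=\frac{\partial\langle F_z\rangle}{\partial p}.
$$

**Theorem 2.** For $0<|k|\le\kappa$ and $t\ge v^{-2}$,

$$
\rho(\kappa)-C\bar n\,(\kappa vt)^{1/3}\ \le\ D(k,t)\ \le\ \min\Big\{K,\ \frac{4\chi}{\hat k^2t^2}\Big\}. \tag{6}
$$

Suppose that $\rho_s>0$ and that $\chi$ stays bounded along a sequence $N\to\infty$. Define $1/L(t)$ as the smallest $|k|$ at which $D(k,t)\le\rho_s/2$. Since $\hat k\ge2|k|/\pi$, Eq. (6) gives, for large $t$ and in the thermodynamic limit,

$$
\frac1{2\pi}\sqrt{\frac{\rho_s}{\chi}}\;t\ \le\ L(t)\ \le\ C\Big(\frac{\bar n}{\rho_s}\Big)^3vt . \tag{7}
$$

Hence $z=1$ exactly. The velocity $\sqrt{\rho_s/\chi}$ on the left is the one predicted by spin-wave hydrodynamics [10].

The proof needs two static tools. The first is the chessboard estimate [17]. The Gibbs state is reflection positive through lines between sites, so positive single-site functions obey

$$
\Big\langle\prod_xf_x(\psi_x)\Big\rangle\le\prod_x\Big\langle\prod_yf_x(\psi_y)\Big\rangle^{1/N^2}. \tag{8}
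$$

The second compares twisted partition functions. Let $\vartheta_\alpha$ be integer linear combinations of finitely many angles $\theta$. For couplings $\zeta_\alpha\ge0$, set

$$
Z_\zeta(A)=\int e^{\sum_\alpha\zeta_\alpha\cos(\vartheta_\alpha-A_\alpha)}d\theta,\qquad R_\zeta(A)=\frac{Z_\zeta(A)}{Z_\zeta(0)} .
$$

The following lemma combines the duplication method of Ginibre and of Messager, Miracle-Solé and Pfister [18] with Wells' inequality, as used by Dario and Garban [19].

**Lemma 3.**

(i) $R_\zeta(A)$ is non-increasing in each coupling. In particular it is at most 1.

(ii) $R_{\ell\zeta}\le R_\zeta^\ell$ for every positive integer $\ell$.

(iii) For a constant $\zeta_0$, and sums over all choices $\omega_\alpha\in\{0,1\}$,
$$\sum_\omega Z_{\zeta_0\omega}(A)\le R_{\zeta_0/2}(A)\sum_\omega Z_{\zeta_0\omega}(0).$$

*Proof.* In a product of two partition functions substitute $\theta=u+u'$ and $\theta'=u-u'$. This preserves the uniform measure. Let $c_\alpha(u)$ and $s_\alpha(u)$ be the cosine and sine of $\vartheta_\alpha(u)-A_\alpha/2$. Then

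$$
Z_{\zeta'}(A)Z_\zeta(0)-Z_\zeta(A)Z_{\zeta'}(0)
=2\iint e^{\sum(\zeta+\zeta')c(u)c(u')}\sinh\Big[\sum(\zeta-\zeta')s(u)s(u')\Big]du\,du' .
$$

Expand in powers. Each term is a positive number, times a squared real integral, times $\prod_\alpha(\zeta_\alpha+\zeta'_\alpha)^{i_\alpha}(\zeta_\alpha-\zeta'_\alpha)^{l_\alpha}$. This is non-negative when $\zeta\ge\zeta'$, which proves (i).

For (iii), take $\zeta=\zeta_0\omega$ and $\zeta'=\zeta_0/2$. Summing one factor over $\omega_\alpha$ gives $(\zeta_0/2)^{i+l}[3^i+(-1)^l]\ge0$.

For (ii), take $\ell$ independent copies and join corresponding angles by untwisted couplings. By (i), raising these couplings from zero to infinity lowers the ratio from $R_\zeta^\ell$ to $R_{\ell\zeta}$. ∎

To apply the lemma, write $\psi_m=r_me^{i\theta_m}$. Then

$$
\beta H=\beta E(r)+\sum_\alpha\zeta_\alpha(r)(1-\cos\vartheta_\alpha), \tag{9}
$$

where $E$ is $H$ evaluated on non-negative real fields. Each bond and component contributes $\vartheta=\theta_m(y)-\theta_m(x)$ with $\zeta=\beta r_m(x)r_m(y)$. Each site contributes $\vartheta=\theta_1+\theta_{-1}-2\theta_0$ with $\zeta=2\beta|g_s|r_1r_{-1}r_0^2$.

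A spin gauge field $A_e$ on the bonds shifts the bond angles by $mA_e$. It multiplies the full partition function by $R(A)=\langle R_{\zeta(r)}(A)\rangle\le1$. Writing $J(A)=\sum_eA_ej_e$ and $|A|^2=\sum_eA_e^2$, we obtain

$$
\Upsilon(A):=-\partial_s^2R(sA)\big|_{s=0}=\beta K|A|^2-\beta^2\|J(A)\|^2\ge0 . \tag{10}
$$

Equality holds when $A$ is a lattice gradient, because such a field can be removed by a change of variables. It follows that $\beta\|\mathbf e\cdot J_k\|^2\le K$ for every complex unit vector $\mathbf e$, and that $\beta\|J_k^\parallel\|^2=K$.

*Proof of Theorem 2.* The last identity gives $D\le K$. Expanding (8) to second order for $f_x=e^{h_xF_z}$ gives $\beta\|M_k\|^2\le\chi$. Together with (5), this proves the upper bound.

For the lower bound we may assume $\kappa vt\le1$, since $\rho(\kappa)\le\bar n$. Choose $\Lambda=\sqrt{\kappa/vt}$, which satisfies $\kappa\le\Lambda\le v$. For a fixed unit vector $\mathbf e$, put

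$$
\gamma_{\mathbf e}(k)=\beta Q(\mathbf e\cdot J_k)/\bar n\in[0,1].
$$

The current lives on bonds, so $e^{i\delta\cdot x}\nabla(\mathbf e\cdot J_k)$ differs from $\nabla(\mathbf e\cdot J_{k-\delta})$ by a phase mismatch at one end of each bond. The gradient of $j_i(x)$ with respect to $\psi_{x+\hat e_i}$ has length at most $|\psi_x|$. The difference therefore has norm at most $|\delta|\sqrt{\bar n}$, and dual norm at most $|\delta|\sqrt{\bar n}/\Lambda$. Lemma 2 then gives

$$
\gamma_{\mathbf e}(k)\le\tfrac12\big[\gamma_{\mathbf e}(k+\delta)+\gamma_{\mathbf e}(k-\delta)\big]+7|\delta|/\Lambda . \tag{11}
$$

For $|\delta|>\Lambda$ this holds trivially.

Put $d_l=\gamma_{\mathbf e}(k+2^l\delta)-\gamma_{\mathbf e}(k)$. Equation (11), centred at $k+2^l\delta$, says that $d_l\le\frac12d_{l+1}+7\cdot2^l|\delta|/\Lambda$. Iterating gives $d_0\le2^{-l}+7l|\delta|/\Lambda$. Choosing $2^l\approx\Lambda/|\delta|$, we find

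$$
|\gamma_{\mathbf e}(k+\delta)-\gamma_{\mathbf e}(k)|\le C(|\delta|/\Lambda)^{2/3}. \tag{12}
$$

At the wavevector $k_0$ that attains $\rho(\kappa)$, we have $\bar n\gamma_{\hat e_1}(k_0)\le K-\rho(\kappa)$. At zero wavevector, square symmetry makes $\gamma_{\mathbf e}(0)$ independent of $\mathbf e$. Use (12) to pass from $k_0$ to $0$. Then change to the longitudinal polarisation and pass from $0$ to $k$. With $J=J_k^\parallel$, this gives

$$
\beta(J,J_\Lambda)=K-\beta Q(J)\ge\rho(\kappa)-C\bar n(\kappa/\Lambda)^{2/3}. \tag{13}
$$

Thus the longitudinal current has a slow part at least as large as the stiffness, up to the stated error.

Let $\bar J$ be the time average in (5). By Lemma 1, $\|e^{-s\mathcal L}J_\Lambda-J_\Lambda\|\le\sqrt b\,v\Lambda t\|J\|$ for $0\le s\le t$. Also $\|J_\Lambda\|^2\le(J,J_\Lambda)$. Therefore

$$
\|\bar J\|^2\ge2\operatorname{Re}(\bar J,J_\Lambda)-\|J_\Lambda\|^2\ge(J,J_\Lambda)-2\sqrt b\,v\Lambda t\|J\|^2 .
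$$

Insert (13). The two errors are of order $\bar n(\kappa vt)^{1/3}$ and $\bar n(\kappa vt)^{1/2}$, which proves (6). ∎

The same time scale governs the nonlinear response to a sudden field pulse. Let $X(x)=X_0(x/L)$, where $X_0\neq0$ is smooth and compactly supported, and let $A$ be the lattice gradient of $X$. In two dimensions $|A|^2$ tends to a positive constant as $L\to\infty$. A short pulse along $z$ imprints the texture $\psi_m\to e^{im\epsilon X}\psi_m$ on the thermal state, with $0<\epsilon\le\frac12$. Define the normalised average current

$$
I(t)=\frac{2}{\epsilon|A|^2t^2}\int_0^t(t-s)\,\langle J(A)(s)\rangle_{\rm pulse}\,ds .
$$

Under the hypotheses of (7), for large $L$ and $t\ge v^{-2}$,

$$
\rho_s-C'\big[(t/L)^{1/6}+\epsilon\big]\le I(t)\le C'\big[(L/t)^2+\epsilon\big], \tag{14}
$$

where $C'$ is independent of $L$, $t$ and $\epsilon$. A texture of small but fixed amplitude therefore relaxes in a time proportional to its size.

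To see this, let $G_\epsilon$ be the density of the imprinted state relative to the Gibbs state. It is an entire function of $\epsilon$. For complex $|\epsilon|\le1$, the weight $|G_\epsilon|^2$ shifts each bond angle by a real amount and changes the bond coupling by a factor $1+O(A_e^2)$. Lemma 3(i) removes the shifts, leaving

$$
\|G_\epsilon\|^2\le\Big\langle\exp\Big[C\beta\sum_{e=\langle xy\rangle}A_e^2(n_x+n_y)\Big]\Big\rangle .
$$

By (8) and the bound on $\bar n$ at shifted $\mu$, this is bounded uniformly in $L$ and $N$. Cauchy's estimate now gives $\|G_\epsilon-1-\epsilon\beta J(A)\|\le C'\epsilon^2$. By unitarity, at all times,

$$
I(t)=|A|^{-2}\sum_k\hat k^2|X_k|^2D(k,t)+O(\epsilon).
$$

The upper bound in (14) follows from (6) and $\sum_k|X_k|^2=O(L^2)$. For the lower bound take $\kappa=(Lvt)^{-1/2}$. The modes with $|k|>\kappa$ carry a fraction $O(vt/L)$ of the weight, and (6) applies to the others.

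It remains to show that the hypotheses of (7) are met in the easy-plane phase.

**Theorem 3.** Let $0<q<2|g_s|\mu/g_n$, and let $n_1$ be the ground-state density of the $m=1$ component at $p=0$. There exist $T_0,p_0>0$ such that $\rho_s\ge c_0n_1$ for all $T<T_0$ and $|p|<p_0$, where $c_0>0$ is an absolute constant. At every temperature, and for almost every $p$, $\chi$ is bounded along a sequence $N\to\infty$.

The last assertion is immediate. We have $\chi\ge0$, and $\int\chi\,dp$ over a bounded interval is at most $2\sup\bar n$. Fatou's lemma makes $\liminf_N\chi$ finite almost everywhere.

For the stiffness we use one known result on the XY model. Its dual is an integer height function $h$ with nearest-neighbour weights $I_{h_x-h_y}(\zeta)$, where $I_n$ is the modified Bessel function. This height function is delocalised for large $\zeta$ [20]. Lammers [21] proved that delocalisation implies

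$$
\operatorname{Var}(h_0)\ge c_1\ln R\qquad(R\ge8000) \tag{15}
$$

in the box $(-R,R)^2$ with zero boundary values, where $c_1>0$ is absolute. Fix $\zeta_0$ so that (15) holds at coupling $\zeta_0/2$. In the next two steps, $C$ and $c$ may depend on the parameters of $W$, but not on $N$, on small $p$ or on large $\beta$.

*Step 1: most bonds are strongly coupled.* For $p=0$ and non-negative real fields, up to a constant,

$$
W=\frac{g_n-|g_s|}2(n-n_*)^2+\frac{|g_s|}2\Big(2r_1r_{-1}-r_0^2+\frac q{2|g_s|}\Big)^2+\frac q2(r_1-r_{-1})^2 ,
$$

where $n_*=(\mu-q/2)/(g_n-|g_s|)$. In the stated range of $q$, this has a unique non-degenerate minimum $r_*$ with all components positive. The same is true for small $p$. Put $V=W-W(r_*)$, so that $V\ge c|r-r_*|^2$.

Call a bond good if $r_1^2\ge n_1/2$ at both ends. Erase each good bond independently with probability $\beta^{-1/2}$. Set $\omega_e=1$ on the surviving good bonds and $\omega_e=0$ on all others.

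Fix a bond $e$ and condition on all the other $\omega$'s. The amplitudes then have density proportional to $e^{-\beta E(r)}Y(r)\tau(r)\prod r_m(x)$, where $Y$ is the phase integral of the second term of (9). The weight $\tau$ has one factor for each conditioned bond. That factor is either the indicator that the bond is good, or lies in $[\beta^{-1/2},1]$.

Condition further on the amplitudes outside a set $\Omega$ of sites, with outer boundary $\partial\Omega$. Let $Y_{\rm out}$ be $Y$ with all terms touching $\Omega$ removed. Every factor in the integrand of $Y$ is at most one and has non-negative Fourier coefficients. Hence

$$
1\ge\frac Y{Y_{\rm out}}\ge\prod_{\alpha\text{ touching }\Omega}e^{-\zeta_\alpha}I_0(\zeta_\alpha)\ge\prod_{\alpha\text{ touching }\Omega}\frac c{\sqrt{1+\zeta_\alpha}} .
$$

Keep only the factors of the density that involve $\Omega$, with $Y$ replaced by $Y/Y_{\rm out}$. Restricting the integral to $|r-r_*|\le\beta^{-1/2}$ on $\Omega$ bounds the conditional normalisation below by

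$$
\exp\Big[-C|\Omega|\ln\beta-C\beta\sum_{\partial\Omega}V\Big].
$$

The same integral with $e^{\frac\beta2\sum_\Omega V}$ inserted, taken over all amplitudes in $\Omega$, is at most $C^{|\Omega|}$.

Apply Jensen's inequality to the ratio of these integrals, and average over the outside amplitudes. Let $\bar V_x$ be the mean of $V(r_x)$ given the other $\omega$'s. We obtain

$$
\sum_\Omega\bar V_x\le C\sum_{\partial\Omega}\bar V_x+C|\Omega|\frac{\ln\beta}\beta .
$$

Let $U_R$ be the sum of $\bar V$ over the square of radius $R$ about any site. The last inequality gives

$$
U_R\le\frac C{1+C}U_{R+1}+(2R+1)^2\frac{\ln\beta}\beta .
$$

On the torus $U_R$ is finite and eventually constant, so iteration gives $U_0\le C\ln\beta/\beta$. By Markov's inequality, for large $\beta$,

$$
\Pr(\omega_e=0\mid\text{all other }\omega)\le\beta^{-1/2}+C\frac{\ln\beta}\beta\le\frac1{1+e^{\zeta_0}} . \tag{16}
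$$

*Step 2: comparison with the XY model.* In (9), discard every coupling except those of the $m=1$ component on bonds with $\omega_e=1$. Each remaining coupling is at least $\ell\zeta_0$, where $\ell=\lfloor\beta n_1/2\zeta_0\rfloor$. Let $\Upsilon_\zeta$ be defined from the XY ratio $R_\zeta$ as in (10). Expanding Lemma 3(i) and (ii) to second order in $A$ gives

$$
\Upsilon(A)\ge\ell\,\mathbb E\,\Upsilon_{\zeta_0\omega}(A).
$$

Now consider the law on $\omega$ proportional to $Z_{\zeta_0\omega}(0)$. Under it, a bond is occupied with conditional probability at most $e^{\zeta_0}/(1+e^{\zeta_0})$. By (16) and a bond-by-bond coupling, the law of our $\omega$ stochastically dominates it. Since $\Upsilon_{\zeta_0\omega}$ increases with $\omega$, Lemma 3(iii) gives

$$
\Upsilon(A)\ge\ell\,\Upsilon_{\zeta_0/2}(A). \tag{17}
$$

*Step 3: extraction of the stiffness.* From here on the constants are absolute. Choose $A$ transverse, with flux $+1$ through the plaquette at the origin and $-1$ through the plaquette at $y=(N/2,0)$. Remove all XY bonds outside the box of radius $\lfloor N/4\rfloor$, which can only lower the right side of (17). In the box, duality gives $R(sA)=\mathbb E\,e^{ish_0}$. Thus (15) implies

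$$
\Upsilon(A)\ge\ell c_1\ln\lfloor N/4\rfloor .
$$

The form $\Upsilon$ is translation invariant and vanishes on gradients. At each $k\neq0$ it therefore equals $\beta\rho_\perp(k)$ times the squared transverse amplitude of $A$, with $0\le\rho_\perp\le\bar n$. For our choice of $A$ and small $\kappa$,

$$
\Upsilon(A)=\frac\beta{N^2}\sum_{k\ne0}\rho_\perp(k)\frac{|1-e^{ik\cdot y}|^2}{\hat k^2}
\le C\beta\Big[\bar n\ln\frac{2\pi}\kappa+\max_{0<|k|\le\kappa}\rho_\perp(k)\,\ln N\Big].
$$

By (10), $K-\beta\|J_{1,k}\|^2=\rho_\perp(k)|1-e^{-ik_2}|^2/\hat k^2$. Exchanging the axes if necessary, the maximum above is at most $2\rho(\kappa)$. Divide by $\ln N$ and let $N\to\infty$. This gives $\liminf_N\rho(\kappa)\ge c\ell T\ge c_0n_1$ for every $\kappa>0$. ∎

In summary, the easy-plane exponent $z=1$, previously obtained from fits and hydrodynamics, is an exact property of the thermal spin-1 Gross–Pitaevskii dynamics. The law (7) holds wherever the stiffness is nonzero and the susceptibility is finite. It is unconditional at low temperature for almost every small $p$. At exactly $p=0$, the upper bound on $L(t)$ is unconditional at low temperature, while the lower bound assumes finite $\chi$. The threshold $T_0$ depends on the grid, although the constants in Theorems 1 and 2 do not. Equation (14) could be tested by imprinting a spin texture in a uniform trap. Extending the bounds to the vortex-rich state left by the polar quench remains open, as does the slower damping of spin waves found in Ref. [8].

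---

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[3] K. Damle, S. N. Majumdar and S. Sachdev, Phys. Rev. A **54**, 5037 (1996).

[4] A. J. Groszek and T. P. Billam, arXiv:2601.02687.

[5] L. A. Williamson and P. B. Blakie, Phys. Rev. Lett. **116**, 025301 (2016).

[6] S. Huh *et al.*, Nat. Phys. **20**, 402 (2024).

[7] R. Ito and H. Takeuchi, arXiv:2612.42656.

[8] L. A. Williamson and P. B. Blakie, SciPost Phys. **7**, 029 (2019).

[9] A. P. C. Underwood *et al.*, arXiv:2207.14497.

[10] B. I. Halperin and P. C. Hohenberg, Phys. Rev. **188**, 898 (1969); D. R. Nelson and D. S. Fisher, Phys. Rev. B **16**, 4945 (1977).

[11] C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo, J. Stat. Phys. **19**, 499 (1978); P. Buttà, E. Caglioti, S. Di Ruzza and C. Marchioro, arXiv:math-ph/0607023.

[12] B. Doyon, Commun. Math. Phys. **391**, 293 (2022).

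[13] A. Eberle and F. Lörler, arXiv:2402.05041.

[14] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[16] D. J. Scalapino, S. R. White and S. Zhang, Phys. Rev. B **47**, 7995 (1993), which also discusses the relation between stiffness and Drude weight.

[17] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[18] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé and C. Pfister, *ibid.* **58**, 19 (1978).

[19] P. Dario and C. Garban, Commun. Math. Phys. **406**, 101 (2025).

[20] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981); see also D. van Engelenburg and M. Lis, *ibid.* **399**, 85 (2023).

[21] P. Lammers, arXiv:2211.14365: the effective-temperature-gap theorem and its extension to the Poisson potential.
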